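\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\JS}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\calclayout

\begin{document}
\title{Minimal joint signatures\\ of algebraic curves and varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many points and how many distances a Euclidean joint signature needs in order to classify algebraic varieties. For $n=\binom{k+2}{2}+1$, we exhibit $kn+1$ of the distances among $n$ points whose relations determine every irreducible $k$-dimensional variety with nondegenerate span up to isometry, in any ambient dimension. They also detect the size of its symmetry group. Neither number can be lowered. For curves we find all classifying sets of distances. In particular, a plane curve is determined by any set of distances that satisfies a nontrivial relation on it. We also find the optimal number of points for every subgroup of the projective group, and prove the degree formulas conjectured by Duff and Ruddy.
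\end{abstract}
\maketitle

\section{Introduction}

Deciding whether two shapes differ by a rigid motion is a basic task in geometry and in object recognition. Signature methods evaluate invariants along each shape and compare the images. Differential signatures \cite{CO98,KRV20} use derivatives, while Olver's joint signatures \cite{O01} can be built from functions of several points, such as distances.

Duff and Ruddy proved that an irreducible plane curve of degree greater than one is determined, up to the complex Euclidean group, by the possible values of the six squared distances among four of its points \cite[Thm.~2.33]{DR20}. They also showed that the degree of this signature map is the size of the symmetry group, when that is finite \cite[Prop.~2.35]{DR20}, and asked which other sets of joint invariants classify curves. A set of distances is a graph, so we arrive at the following problem.

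\begin{problem}\label{problem}
Place the vertices of a graph $\Gamma$ at arbitrary points of a $k$-dimensional variety $X\subset\CC^N$. For which $\Gamma$ do the relations among the squared edge lengths determine $X$ up to isometry? How small can $\Gamma$ be?
\end{problem}

\begin{example}
The squared sides $a,b,c$ of a triangle inscribed in a circle of radius $r$ satisfy $abc=r^2(2ab+2bc+2ca-a^2-b^2-c^2)$, so three distances recover the circle. On a noncircular ellipse, no four distances satisfy a relation. We will see that any five of the six distances among four points recover the ellipse.
\end{example}

Related questions arise in other settings. Gromov showed that a compact metric space is determined by the distance matrices of all of its finite subsets \cite{G99}. In rigidity theory, signatures are called measurement varieties. There the space containing the points is fixed, and one recovers the points \cite{C05,CMNT} or the graph \cite{GTT19}. Charalambides \cite{Ch14} showed that the real algebraic curves along which all triangles can slide are the algebraic helices. For Problem~\ref{problem} itself we know of no result beyond \cite{O01,DR20}.

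Our main result, Theorem~\ref{thm:main}, gives the exact size of a smallest classifying graph for every $k$ and every $N>k$. It has
\[
n=\binom{k+2}{2}+1\ \text{ vertices and }\ kn+1\ \text{ edges},
\]
and one graph attains both minima for all $N$. Thus four points and five distances classify curves in any space, and seven points and fifteen distances classify surfaces. For curves, Theorem~\ref{thm:curves} solves Problem~\ref{problem} completely. A graph classifies plane curves exactly when some component has more edges than vertices. For $N\ge3$, such a component must in addition be non-bipartite.

Two shorter arguments settle further questions from \cite{DR20}. Theorem~\ref{thm:groups} shows that $\dim G+1$ is the optimal number of points for any projective group $G$, and that the equi-affine signature of \cite[Rem.~2.37]{DR20} is classifying. Theorem~\ref{thm:degree} proves \cite[Conj.~4.2]{DR20}.

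We borrow several ideas. Comparing two configurations through a normal vector to the measurement variety is due to Connelly \cite{C05}. The test for a ratio of partial derivatives to be a product is familiar from Elekes and R\'onyai \cite{ER00}. For $k=1$, the hypersurfaces $\Z_X$ below are the Elekes curves of \cite{Ch14}, and Lemma~\ref{lem:R} is a complex analogue of the characterization of helices given there.

The plan is as follows. Section~\ref{sec:sig} contains definitions and general lemmas. In Section~\ref{sec:min} we construct the minimal signatures and prove that they are optimal. Section~\ref{sec:curves} treats arbitrary graphs on curves, other groups, and degrees.

\section{Signatures of varieties}\label{sec:sig}

\subsection{Distance signatures}

Write $x\cdot y=\sum x_iy_i$ and $D(x,y)=(x-y)\cdot(x-y)$ on $\CC^N$. Let $\E_N(\CC)$ be the group of affine maps preserving $D$. Unless we say otherwise, a \emph{variety} is an irreducible closed set $X\subset\CC^N$ of positive dimension whose affine span is \emph{nondegenerate}. This means that the bilinear form is nondegenerate on the vector space spanned by differences of points of $X$. The condition holds if $X$ spans $\CC^N$ or is defined over the reals, and among plane curves it excludes only isotropic lines. Some such condition is needed, since distances do not see the radical of the form.

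We write $X\cong Y$ if $Y=gX$ for some $g\in\E_N(\CC)$. The \emph{symmetry group} $\Sym(X)$ consists of the isometries of the span of $X$ that preserve $X$.

\begin{defn}
For a simple graph $\Gamma=(V,E)$, define $d_\Gamma:X^V\to\CC^E$ by $d_\Gamma(p)=(D(p_u,p_v))_{uv\in E}$. The \emph{signature} $\JS_\Gamma(X)$ is the Zariski closure of its image. We say that $\Gamma$ \emph{classifies} a family of varieties if $\JS_\Gamma(X)=\JS_\Gamma(Y)$ implies $X\cong Y$ within that family.
\end{defn}

Signatures are invariant under $\E_N(\CC)$, and equality of signatures passes to subgraphs. The signature of \cite{DR20} corresponds to $\Gamma=K_4$.

\begin{lem}\label{lem:iso}
Let $X,Y\subset\CC^N$ be varieties.
\begin{enumerate}
\item Suppose that $M\subset X\times Y$ projects densely to both factors, and that $D(x,x')=D(y,y')$ for all $(x,y),(x',y')\in M$. Then $M$ lies in the graph of some $g\in\E_N(\CC)$ with $gX=Y$.
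\item A rational vector field $\xi$ on $X$ with $(\xi(x)-\xi(x'))\cdot(x-x')\equiv0$ comes from the Lie algebra of $\Sym(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translate so that $(0,0)\in M$. Polarization gives $x\cdot x'=y\cdot y'$. By nondegeneracy the points $x$ and the points $y$ satisfy the same linear relations. Hence $x\mapsto y$ extends to an isometry of the spans, and by Witt's theorem to one of $\CC^N$.

(2) Choose an affine basis $x_i$ of the span among the points where $\xi$ is defined. Let $\kappa$ be the affine vector field on the span with $\kappa(x_i)=\xi(x_i)$. Its linear part is skew, by polarization. Then $(\xi(x)-\kappa(x))\cdot(x-x_i)=0$ for all $i$, so $\xi=\kappa$ on $X$. The flow of $\kappa$ consists of isometries, and preserves $X$ because $\kappa$ is tangent to $X$.
\end{proof}

\subsection{Generic points}

Fix a countable algebraically closed field $\kk\subset\CC$ over which all given objects are defined. For tuples $a,b$ of complex numbers, $\td(b/a)$ is the transcendence degree of $\kk(a,b)$ over $\kk(a)$. A point $b$ of an irreducible set $W$ defined over $\kk$ is \emph{generic over $a$} if $\td(b/a)=\dim W$. It is \emph{generic} if this holds for the empty tuple $a$. The \emph{locus} of a point over a field is the smallest closed set defined over that field which contains the point.

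A \emph{match} is a pair of generic points $p\in X^V$ and $q\in Y^V$ with $d_\Gamma(p)=d_\Gamma(q)$. If $\JS_\Gamma(X)=\JS_\Gamma(Y)$, every generic $p$ belongs to a match. Indeed, one can take for $q$ a point of any component of the fiber over $d_\Gamma(p)$, generic in that component over $\overline{\kk(p)}$.

\begin{lem}\label{lem:tri}
Let $\dim X=k$, and let $(x,a_0,\dots,a_k)$ be generic in $X^{k+2}$.
\begin{enumerate}
\item The differentials of $D(\cdot,a_1),\dots,D(\cdot,a_k)$ form a basis of $T_x^*X$.
\item Finitely many $x'\in X$ satisfy $D(x',a_i)=D(x,a_i)$ for $1\le i\le k$. Those other than $x$ have $D(x',a_0)\ne D(x,a_0)$ and $D(x,x')\neq0$.
\item Only the identity of $\Sym(X)$ fixes $a_0,\dots,a_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For nonzero $\tau\in T_xX$, the function $a\mapsto\tau\cdot(x-a)$ does not vanish identically on $X$, by nondegeneracy. Choosing the $a_i$ in turn gives (1). Hence the fiber in (2) is a generic fiber of a generically finite map, and $x'$ is algebraic over $(x,a_1,\dots,a_k)$.

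If $x'\ne x$, the affine function $D(x,\cdot)-D(x',\cdot)$ is nonconstant on the span. Its zeros in $X$ form a proper closed subset, which therefore misses $a_0$. This subset contains $a_1,\dots,a_k$, so
\[
k+k^2\le\td(x,x')+k(k-1).
\]
Thus $(x,x')$ is generic in $X^2$, and $D(x,x')\ne0$. Finally, by (2), a symmetry fixing all $a_i$ fixes every $x$ that is generic over them. This gives (3).
\end{proof}

Let $\Z_X(a_0,\dots,a_k)\subset\CC^{k+1}$ be the closure of the image of $X$ under $x\mapsto(D(x,a_i))_{i=0}^k$. By Lemma~\ref{lem:tri}, for generic $a_i$ this map is birational onto a hypersurface that dominates the last $k$ coordinates.

\begin{lem}\label{lem:sym}
Let $\HH$ be a finite-dimensional space of symmetric rational functions on $Y\times Y$, and let $y$ be generic over a field of definition of $\HH$. If $\HH'=\{H\in\HH: H(\cdot,y)=0\}$ has codimension $c$ in $\HH$, then
\[
\dim\HH\le\tbinom{c+1}{2}\quad\text{and}\quad\dim\HH'\le\tbinom c2 .
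\]
In particular, $\dim\HH\le\binom{r+1}{2}$ implies $\dim\HH'\le\binom r2$.
\end{lem}

\begin{proof}
The functions $H(\cdot,y)$ form a space of dimension $c$, so one that vanishes at $c$ further generic points is zero. Take generic $y_0,\dots,y_c$, and suppose that $H(y_i,y_j)=0$ for all $i<j$. By symmetry, each $H(\cdot,y_i)$ is zero. For a further generic $y$, the function $H(\cdot,y)$ then vanishes at every $y_i$, so $H=0$. This proves the first bound, and the second follows by subtracting $c$. For the last claim, use the second bound if $c\le r$ and subtract $c$ otherwise.
\end{proof}

\subsection{Curves with finitely many symmetries}

On a curve $C$, fix a nonconstant coordinate function $t$. Let $\partial_1,\partial_2$ denote differentiation with respect to $t$ on the two factors of $C\times C$, and put $R=\partial_2D/\partial_1D$. Note that $R(y,x)=1/R(x,y)$.

\begin{lem}\label{lem:R}
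If $\Sym(C)$ is finite, then $R(x,y)$ is not of the form $f(x)g(y)$.
\end{lem}

\begin{proof}
Otherwise there are nonzero rational vector fields $\xi,\xi'$ on $C$ such that $(\xi(x),\xi'(y))$ annihilates $D$. This field is tangent to every component of $\{D=0\}$, and so to the diagonal. Hence $\xi=\xi'$, and Lemma~\ref{lem:iso}(2) shows that $\Sym(C)$ is infinite.
\end{proof}

\begin{lem}\label{lem:branch}
Let $C',C$ be curves with $\Sym(C)$ finite. Let $(a_0,a_1)\in C'^2$ and $(b_0,b_1)\in C^2$ each be generic. If $\Z_{C'}(a_0,a_1)=\Z_C(b_0,b_1)$, then $b_i$ is algebraic over $a_i$ for $i=0,1$.
\end{lem}

\begin{proof}
Both curves are birational to the common curve $\Z$. Hence $D(\cdot,a_i)$ and $D(\cdot,b_i)$ have the same branch values on the smooth projective models. These values are algebraic over $a_i$ and over $b_i$, so it suffices to show that one of them is transcendental over $\kk$.

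A rational function on a product of smooth projective curves whose divisor consists of fibers is a product $f(x)g(y)$. By Lemma~\ref{lem:R} and the symmetry of $R$, there is therefore an irreducible curve $P$ that dominates both factors and along which $R$ has a pole. We have $\partial_1D=0$ on $P$.

Suppose that $D$ is constant on $P$. Near a general point of $P$ we can write $D=\mathrm{const}+h^m$, where $h$ is an analytic local equation of $P$. Then $R=\partial_2h/\partial_1h$ is regular there, since $P$ dominates the second factor. This is a contradiction. So $D$ is nonconstant on $P$, and for $(x,b_i)\in P$ the number $D(x,b_i)$ is a transcendental branch value.
\end{proof}

\section{Minimal joint signatures}\label{sec:min}

\subsection{A classifying graph}

Throughout this section, $n=\binom{k+2}{2}+1$.

\begin{defn}
The graph $\Gamma_k$ is obtained by joining every vertex of a \emph{base} $B$ with $k$ vertices to every vertex of a connected graph $T$ with $\binom{k+1}{2}+2$ vertices. For $k\ne2$, the base is complete and $T$ is a path. For $k=2$, the base has no edge and $T$ has the edges $12,13,23,34,45$.
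\end{defn}

In each case $\Gamma_k$ has $n$ vertices and $kn+1$ edges. For example, $\Gamma_1$ is $K_4$ with one edge removed.

Let $X,Y\subset\CC^N$ have dimension $k$, and let $(p,q)$ be a match for $\Gamma_k$. Write $a=p_B$ and $b=q_B$ for the base points, and put $s=\dim\Sym(Y)$. By Lemma~\ref{lem:tri}, for each $v\in T$ the points $p_v$ and $q_v$ are algebraic over one another once $(a,b)$ is given. Our aim is to find an isometry taking $p$ to $q$ and $X$ to $Y$. It is enough to find one edge of $T$ that is independent of the two bases.

\begin{lem}\label{lem:edge}
Suppose that $(p_u,p_v)$ is generic over $(a,b)$ for some edge $uv$ of $T$. Then there is $g\in\E_N(\CC)$ with $gX=Y$ and $gp=q$.
\end{lem}

\begin{proof}
Let $M_u,M_v\subset X\times Y$ be the loci of $(p_u,q_u)$ and $(p_v,q_v)$ over $\overline{\kk(a,b)}$. They have dimension $k$ and dominate both factors. The two pairs together form a generic point of $M_u\times M_v$, so
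\[
D(x,x')=D(y,y')\qquad\text{for all }(x,y)\in M_u,\ (x',y')\in M_v .
\]
Also $D(x,a_i)=D(y,b_i)$ on both loci. Choose $y'$ with $(p_u,y')\in M_v$. Then $D(q_u,y')=0$ and $D(y',b_i)=D(q_u,b_i)$ for all $i$. Lemma~\ref{lem:tri}(2) gives $y'=q_u$, so $M_u=M_v$.

By Lemma~\ref{lem:iso}(1), $M_u$ lies in the graph of an isometry $g$ with $gX=Y$. Since $D(y,b_i)=D(y,ga_i)$ for all $y\in Y$, we have $b=ga$. If $q_w=gp_w$ and $ww'$ is an edge of $T$, then $q_{w'}$ and $gp_{w'}$ have the same distances to $b$ and $q_w$. They are equal by Lemma~\ref{lem:tri}(2). As $T$ is connected, $q=gp$.
\end{proof}

Replace $q$ by its image under an element of the identity component of $\Sym(Y)$ that is generic over $(p,q)$. This gives another match and does not affect our aim. By Lemma~\ref{lem:tri}(3), we now have $\td(b/p)=\td(q/p)\ge s$. For a set $S$ of vertices of $T$, define
\[
\delta(S)=\td(b/a,p_S)-s .
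\]
This function is nonnegative and does not increase as $S$ grows. By additivity of transcendence degree, for disjoint $S,S'$,
\begin{equation}\label{eq:free}
\delta(S\cup S')=\delta(S)\quad\Longleftrightarrow\quad p_{S'}\text{ is generic over }(a,b,p_S).
\end{equation}
Call a vertex $w\in T$ \emph{saturated} if $\Z_X(p_w,a)=\Z_Y(q_w,b)$.

\begin{lem}\label{lem:sat}
Let $w\in S$ be adjacent to a vertex $v\in T\setminus S$. If $\delta(S\cup\{v\})=\delta(S)$, then $w$ is saturated.
\end{lem}

\begin{proof}
The $k+1$ lengths from $v$ to $w$ and to the base give a point on both hypersurfaces. By \eqref{eq:free}, this point has transcendence degree $k$ over $(a,b,p_w,q_w)$. Both hypersurfaces are therefore equal to its locus.
\end{proof}

To bound $\delta$ from above we linearize on $Y$. Let $U\subset\bigoplus_iT_{b_i}Y$ be the space of vectors $\eta$ that preserve the edge lengths of $B$ to first order. By Lemma~\ref{lem:tri}(1), $\dim U=\binom{k+1}{2}$ for $k\neq2$, and $\dim U=4$ for $k=2$. By the same lemma, each $\eta\in U$ determines a unique rational vector field $\xi_\eta$ on $Y$ with
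\[
(\xi_\eta(y)-\eta_i)\cdot(y-b_i)=0\qquad(1\le i\le k).
\]
Put
\[
H_\eta(y,y')=(\xi_\eta(y)-\xi_\eta(y'))\cdot(y-y'),\qquad\HH=\{H_\eta:\eta\in U\}.
\]
This is a space of symmetric functions defined over $\kk(b)$. Nondegeneracy makes $\eta\mapsto\xi_\eta$ injective. By Lemma~\ref{lem:iso}(2), the kernel of $\eta\mapsto H_\eta$ has dimension at most $s$.

\begin{lem}\label{lem:bound}
The number $\delta(S)$ is at most the dimension of the space of $H\in\HH$ such that $H(q_u,q_v)=0$ for every edge $uv$ inside $S$, and $H(\cdot,q_w)=0$ for every saturated $w\in S$.
\end{lem}

\begin{proof}
Let $W$ be the locus of $(b,q_S)$ over $F=\overline{\kk(a,p_S)}$. It has dimension $\delta(S)+s$, and the lengths of the edges inside $B\cup S$ are constant on it. A tangent vector to $W$ at $(b,q_S)$ therefore has the form $(\eta,(\xi_\eta(q_v))_{v\in S})$, where $\eta\in U$ and $H_\eta(q_u,q_v)=0$ for the edges inside $S$.

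Let $w\in S$ be saturated, and let $f$ be an irreducible equation of $\Z_X(p_w,a)$ with coefficients in $F$. Then
\[
f\big(D(y,q'_w),D(y,b'_1),\dots,D(y,b'_k)\big)=0\qquad\text{for all }y\in Y,\ (b',q'_S)\in W .
\]
Differentiate at a general $y$, along $\xi_\eta(y)$ and our tangent vector. The last $k$ arguments have derivative zero, and the first has derivative $2H_\eta(y,q_w)$. The partial derivative of $f$ in its first argument is generically nonzero on the hypersurface, which dominates the last $k$ coordinates. Hence $H_\eta(\cdot,q_w)=0$. The bound on the kernel of $\eta\mapsto H_\eta$ completes the proof.
\end{proof}

\begin{prop}\label{prop:match}
For every match $(p,q)$ for $\Gamma_k$ there is $g\in\E_N(\CC)$ with $gX=Y$ and $gp=q$.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:edge}.

\emph{Case $k\ge3$.} Put $A=\binom{k+1}{2}$, so that $\dim\HH\le A$ and the path $T$ has $A+1$ edges. Let $S$ consist of $j\le k$ saturated vertices. Since $q_S$ is generic over $b$, Lemma~\ref{lem:bound} and $j$ applications of Lemma~\ref{lem:sym} give
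\begin{equation}\label{eq:drop}
\delta(S)\le\binom{k+1-j}{2}=A-\frac{j(2k+1-j)}{2}\le A-2j .
\end{equation}
Suppose that the set $S$ of all saturated vertices has size $j<k$. Add the other vertices to $S$ in their order along the path. By Lemma~\ref{lem:sat}, $\delta$ drops at the second endpoint of each edge that avoids $S$. There are at least $A+1-2j$ such edges, contradicting \eqref{eq:drop}.

So there is a set $S$ of exactly $k$ saturated vertices, and $\delta(S)=0$ by \eqref{eq:drop}. As $A+1>2k$, some edge of $T$ avoids $S$. By \eqref{eq:free}, its endpoints are generic over $(a,b)$.

\emph{Case $k=2$.} We first show that $\delta(123)\le1$. The subgraph on $B\cup\{1,2,3\}$ is also the join of the edge $12$ with a path of length two whose middle vertex is $3$. The number $\delta(123)+s$ is the transcendence degree of its five $q$-points over its five $p$-points, so it does not depend on the choice of base. Apply the edge conditions of Lemma~\ref{lem:bound} with the base $12$. The new space of functions has dimension at most $3$, and the conditions are $H(b_1,q_3)=H(b_2,q_3)=0$. If that space has dimension at least $2$, then $c\ge2$ in Lemma~\ref{lem:sym}, and the two conditions are independent. In all cases $\delta(123)\le1$.

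We return to the base $B$. Adding first $4$ and then $5$ to $\{1,2,3\}$ cannot lower $\delta$ twice. By Lemma~\ref{lem:sat}, some $w\in\{3,4\}$ is saturated. Since $\dim\HH\le4$, Lemma~\ref{lem:sym} shows that the functions with $H(\cdot,q_w)=0$ form a space of dimension at most $1$. This space is defined over $\kk(b,q_w)$, so a nonzero member does not vanish at $(q_u,q_v)$ for distinct $u,v\ne w$. Hence $\delta(\{w,u,v\})=0$ for every edge $uv$ of $T$ that avoids $w$.

If $w=3$, then $\delta(345)=0$, and $(p_1,p_2)$ is generic over $(a,b)$ by \eqref{eq:free}. If $w=4$, then $\delta(234)=\delta(134)=0$. So $p_1$ is generic over $(a,b,p_2)$ and $p_2$ is generic over $(a,b)$, with the same conclusion.

\emph{Case $k=1$.} Here $T$ is a path $1,2,3$, and $\delta(\emptyset)\le1-s$. If $\delta(\emptyset)=0$, we are done by \eqref{eq:free}. Otherwise $s=0$ and $b$ is transcendental over $a$. Adding first $1$ and then $3$ to $\{2\}$ cannot lower $\delta$ twice, so $2$ is saturated. Lemma~\ref{lem:branch} then makes $b$ algebraic over $a$, a contradiction.
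\end{proof}

\subsection{Optimality}

We use Rado's theorem \cite{R42} in the following form. Given finitely many subspaces $A_v$ of a vector space, one can choose linearly independent vectors $\nu_v\in A_v$ if and only if $\dim\sum_{v\in S}A_v\ge|S|$ for every set $S$ of indices.

\begin{lem}\label{lem:rado}
Let $m\ge2$, and let $\Phi$ be a rational map from $(\CC^m)^V$ to an affine space, invariant under an algebraic group $G\subset\PGL_{m+1}(\CC)$. Let $L$ be the kernel of its differential at a general point. Suppose that for every $S\subset V$ with $|S|>\dim G$, the projection of $L$ to $(\CC^m)^S$ has dimension at least $|S|$. Then $\Phi(X^V)$ is dense in the image of $\Phi$ for a general hypersurface $X\subset\CC^m$ of any sufficiently large degree.
\end{lem}

\begin{proof}
A nonzero element of the Lie algebra of $G$ does not vanish at a general point. Hence the orbit of $j$ general points has dimension at least $\min(j,\dim G)$. Since $L$ contains the tangent space to the orbit, the assumed inequality also holds when $|S|\le\dim G$.

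By Rado's theorem there are linear forms $\nu_v$, one on each factor, whose restrictions to $L$ are independent. Then $L+\bigoplus_v\ker\nu_v$ is the whole tangent space. In every large degree, some hypersurface $X$ is smooth at the chosen points and has the tangent spaces $\ker\nu_v$ there. For this $X$, the restriction of $\Phi$ to $X^V$ attains the generic rank of $\Phi$. This property persists under small perturbations of $X$, so it holds for a general hypersurface of that degree.
\end{proof}

\begin{thm}\label{thm:main}
Let $k\ge1$ and $n=\binom{k+2}{2}+1$.
\begin{enumerate}
\item For every $N$, two $k$-dimensional varieties $X,Y\subset\CC^N$ satisfy $X\cong Y$ if and only if $\JS_{\Gamma_k}(X)=\JS_{\Gamma_k}(Y)$. The graph $\Gamma_k$ has $n$ vertices and $kn+1$ edges.
\item The generic fiber of $d_{\Gamma_k}$ on $X^n$ is one free orbit of $\Sym(X)$. Thus $\dim\JS_{\Gamma_k}(X)=kn-\dim\Sym(X)$, and the map is generically $|\Sym(X)|$-to-one when the group is finite.
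\item If $N>k$, no graph with fewer than $n$ vertices, and no graph with fewer than $kn+1$ edges, classifies the $k$-dimensional varieties in $\CC^N$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:match}. Taking $Y=X$ there shows that the orbit of a generic $p$ is dense in its fiber. This orbit is free by Lemma~\ref{lem:tri}(3), so the signature has dimension $kn-s$. Every point $q$ of the fiber thus has $\td(q)\ge kn-s$, and $s\le\td(b/a)\le\dim U\le n-k-1$. Hence at least $k+1$ of the points $q_v$ are generic over their predecessors, and the orbit of $q$ is free as well. An orbit of dimension $s$ cannot lie in the boundary of another such orbit. This proves (2).

For (3), apply Lemma~\ref{lem:rado} to $d_\Gamma$ with $m=k+1$ and $G=\E_{k+1}(\CC)$, a group of dimension $n-1$. If $|V|<n$, there is nothing to check. If $|E|\le kn$ and $|S|\ge n$, then $L$ has codimension at most $k|S|$, so its projection has dimension at least $|S|$. In both cases general hypersurfaces in $\CC^{k+1}$ of different large degrees have the same signature.
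\end{proof}

\section{Joint signatures of curves}\label{sec:curves}

\subsection{Arbitrary sets of distances}

Call a connected graph \emph{overbraced} if it has more edges than vertices. A minimal overbraced graph is a \emph{bicycle}. It consists either of three internally disjoint paths with common ends, or of two cycles that share one vertex or are joined by a path.

\begin{lem}\label{lem:full}
Let $C$ be a curve. If $\Sym(C)$ is finite, then $\JS_\Gamma(C)=\CC^E$ if and only if $\Gamma$ has no overbraced component. If $\Sym(C)$ is infinite, then $\JS_\Gamma(C)=\CC^E$ if and only if $\Gamma$ is a forest.
\end{lem}

\begin{proof}
Dominance of $d_\Gamma$ is preserved by disjoint unions and by adding pendant edges. It fails for an overbraced component by dimension. It remains to consider a cycle of length $l$. If $\Sym(C)$ is infinite, the fibers are infinite and the map is not dominant. Conversely, if the Jacobian determinant vanishes identically, then
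\[
R(x_1,x_2)R(x_2,x_3)\cdots R(x_l,x_1)=\pm1 .
\]
Fixing $x_3,\dots,x_l$ shows that $R$ is a product, so $\Sym(C)$ is infinite by Lemma~\ref{lem:R}.
\end{proof}

\begin{lem}\label{lem:shared}
Let $\Gamma$ be a bicycle. Let $C,C'$ be curves with finite symmetry groups and the same signature, and let $(p,q)$ be a match. For every vertex $v$ on a cycle, $p_v$ and $q_v$ are algebraic over one another.
\end{lem}

\begin{proof}
Call $S\subset V$ \emph{shared} if $\overline{\kk(p_S)}=\overline{\kk(q_S)}$. Unions of shared sets are shared. So are intersections, because the $p_v$ are algebraically independent, as are the $q_v$.

Write $\ell=d_\Gamma(p)$. By Lemma~\ref{lem:full}, the signature is a hypersurface and any $|E|-1$ of the $\ell_e$ are algebraically independent. Its normal vector gives a relation
\begin{equation}\label{eq:stress}
\sum_e\omega_e\,d\ell_e=0,\qquad\omega_e\in\kk(\ell)\setminus\{0\},
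\end{equation}
among the differentials of $\kk(p,q)$ over $\kk$. The elements $dt_v=dt(p_v)$ form a basis of these differentials, as do their analogues for $q$. We make three observations.

(a) \emph{A shared set remains shared when a neighbor of one of its vertices is added.} This follows from Lemma~\ref{lem:tri}.

(b) \emph{If $w$ has exactly two neighbors $u,v$, then $\{u,v,w\}$ is shared.} The coefficient of $dt_w$ in \eqref{eq:stress} gives
\[
\rho:=\frac{\omega_{uw}}{\omega_{vw}}=-\frac{\partial_1D(p_w,p_v)}{\partial_1D(p_w,p_u)},
\]
and the same formula holds for $q$. It suffices to show that $\rho,\ell_{uw},\ell_{vw}$ are algebraically independent. The form $\theta=\rho\,d\ell_{uw}+d\ell_{vw}$ is a nonzero multiple of $R(p_w,p_v)\,dt_v-R(p_w,p_u)\,dt_u$. By Lemma~\ref{lem:R}, the ratio of these two coefficients depends on $p_w$. Hence $\theta\wedge d\theta=d\ell_{vw}\wedge d\rho\wedge d\ell_{uw}$ is nonzero, as required.

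(c) \emph{If $\{u,v\}$ is shared and $w$ is a common neighbor, then each of $u,v,w$ is shared.} The point $(\ell_{uw},\ell_{vw})$ is transcendental over $(p_u,p_v,q_u,q_v)$, and lies on both $\Z_C(p_u,p_v)$ and $\Z_{C'}(q_u,q_v)$. These curves therefore coincide, and $u$ and $v$ are shared by Lemma~\ref{lem:branch}. By (a), so is $\{w\}=\{u,w\}\cap\{v,w\}$.

Next we find a shared vertex on every cycle. Suppose that $\Gamma$ consists of three paths from $u$ to $v$. At least two of them have interior vertices, and their vertex sets are shared by (b). So their intersection $\{u,v\}$ is shared. If one of these two paths has length two, then $u$ is shared by (c). Otherwise, intersect $\{u,v\}$ with the set given by (b) at an interior vertex next to $u$. This again shows that $u$ is shared.

For the other bicycles, each cycle has a single vertex $u$ of degree greater than two. The part of the sum \eqref{eq:stress} over that cycle is nonzero. It is a multiple of $dt_u$ and also of its analogue for $q$. Hence $u$ is shared.

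Finally, let $u,w,v$ be consecutive on a cycle, with $u$ shared. Both arcs from $u$ to $v$ are shared by (a), and so is their intersection $\{u,v\}$. Then $w$ is shared by (c), and we continue around the cycle.
\end{proof}

\begin{prop}\label{prop:twist}
Let $C,C'$ be curves with $\JS_\Gamma(C)=\JS_\Gamma(C')\neq\CC^E$. Then there are nonconstant holomorphic maps $\alpha,\beta$ from a disc to $C$, and $\gamma$ from that disc to $C'$, such that
\begin{equation}\label{eq:twist}
D(\alpha(\sigma),\beta(\tau))=D(\gamma(\sigma),\gamma(\tau))\qquad\text{for all }\sigma,\tau .
\end{equation}
If $\Gamma$ has a non-bipartite overbraced component, we may take $\alpha=\beta$.
\end{prop}

\begin{proof}
The graph contains a cycle. Lemma~\ref{lem:full}, applied to this cycle, shows that the two symmetry groups are both finite or both infinite.

Suppose that they are finite. Pass to a bicycle in $\Gamma$ and choose a match. If there is a non-bipartite overbraced component, choose the bicycle to contain an odd cycle. By Lemma~\ref{lem:shared}, for $v$ on a cycle the locus $M_v\subset C\times C'$ of $(p_v,q_v)$ over $\kk$ is a curve dominating both factors. For an edge $uv$ of the cycle,
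\[
D(x,x')=D(y,y')\qquad\text{for all }(x,y)\in M_u,\ (x',y')\in M_v .
\]
Parametrizing $M_u$ and $M_v$ over the same disc in $C'$ gives \eqref{eq:twist}. If $u,v,w$ are consecutive, $(x,y)\in M_u$ and $(x'',y)\in M_w$, then $D(x,\cdot)=D(x'',\cdot)$ on $C$, so $x=x''$. Hence $M_u=M_w$. On an odd cycle all the $M_v$ thus coincide, and we may take $\alpha=\beta$.

Suppose that the groups are infinite. Pass to a cycle of length $l\ge3$, odd if possible. One-parameter groups of symmetries give entire parametrizations $\beta$ and $\gamma$ of cofinite subsets of $C$ and $C'$. Then
\[
D(\beta(\sigma),\beta(\tau))=\phi(\sigma-\tau),\qquad D(\gamma(\sigma),\gamma(\tau))=\psi(\sigma-\tau),
\]
with $\phi,\psi$ even, entire and nonconstant. The signature is parametrized by $(\phi(\tau_1),\dots,\phi(\tau_l))$ with $\sum\tau_i=0$, and likewise by $\psi$.

Comparing the parametrizations near a general point gives local biholomorphisms $h_i$ with $\psi\circ h_i=\phi$, such that $\sum h_i(\tau_i)=0$ whenever $\sum\tau_i=0$. Hence $h_i'(\tau_i)=h_j'(\tau_j)$. As $l\ge3$, these derivatives equal a single constant. After rescaling the parameter of $\gamma$, we have
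\[
\psi(\tau+c_i)=\phi(\tau),\qquad\textstyle\sum c_i=0 .
\]
So \eqref{eq:twist} holds with $\alpha(\sigma)=\beta(\sigma-c_1)$. The numbers $c_i-c_1$ are periods of $\psi$, and therefore so is $lc_1$. Since $\phi$ and $\psi$ are even, $2c_1$ is also a period. For odd $l$ it follows that $c_1$ is a period, so $\phi=\psi$ and we may take $\alpha=\beta$.
\end{proof}

In dimension three, bipartite graphs can fail to classify.

\begin{example}\label{ex:twist}
Let $Q=x_2^2+3x_3^2$ and $C=\{x\in\CC^3:x\cdot x=0,\ Q(x)=1\}$. Its projective closure is a smooth quartic curve, and the quadrics containing it form the pencil spanned by the two equations. On $C$ we have $D(x,y)=-2x\cdot y$, and $C=-C$. For a bipartite graph, multiplying the points on one side by $i$ and those on the other by $-i$ shows that $C$ and $iC$ have the same signature.

Suppose that an isometry maps $C$ to $\epsilon C$, where $\epsilon\in\{1,i\}$. It preserves the only sphere $x\cdot x=0$ in the pencil, so it is linear. It then pulls $Q$ back to $\epsilon^2Q+c\,x\cdot x$ for some $c$. Comparing eigenvalues gives $\{0,1,3\}=c+\epsilon^2\{0,1,3\}$. This is impossible for $\epsilon=i$. For $\epsilon=1$ it forces $c=0$, and the isometry is diagonal with entries $\pm1$. Thus $C\not\cong iC$, and both curves have finite symmetry groups.
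\end{example}

\begin{thm}\label{thm:curves}
Let $\Gamma=(V,E)$ be a graph.
\begin{enumerate}
\item A plane curve $C$ is determined up to isometry by $\JS_\Gamma(C)$ if and only if $\JS_\Gamma(C)\ne\CC^E$. For a line or circle, this holds exactly when $\Gamma$ contains a cycle. For any other plane curve, it holds exactly when $\Gamma$ has an overbraced component.
\item For $N\ge3$, the graph $\Gamma$ classifies curves in $\CC^N$ if and only if it has a non-bipartite overbraced component.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The plane curves with infinitely many symmetries are the lines and circles, so Lemma~\ref{lem:full} gives the combinatorial conditions. It also shows that if $\JS_\Gamma(C)=\CC^E$, then every curve with finite symmetry group has that signature.

Suppose instead that $\JS_\Gamma(C)=\JS_\Gamma(C')\ne\CC^E$. The right side of \eqref{eq:twist} vanishes to second order along $\sigma=\tau$. Hence $w=\alpha(\sigma)-\beta(\sigma)$ satisfies $w\cdot w=0$ and $w\cdot\alpha'(\sigma)=0$. In the plane, a nonzero isotropic vector is orthogonal only to its multiples. If $w\not\equiv0$, then $C$ has isotropic tangents and is an isotropic line, which is excluded. So $\alpha=\beta$, and $C\cong C'$ by Lemma~\ref{lem:iso}(1).

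(2) Sufficiency follows from Proposition~\ref{prop:twist} and Lemma~\ref{lem:iso}(1). If the condition fails, every component is bipartite or is not overbraced. By Lemma~\ref{lem:full}, the two curves of Example~\ref{ex:twist} then have the same signature.
\end{proof}

\subsection{Other groups}

When a separating set of invariants is used, a dimension count handles every group. Compare Olver's local theory in the smooth setting \cite{O01}. Here nondegeneracy plays no role, and $G$ acts on projective closures.

\begin{thm}\label{thm:groups}
Let $G\subset\PGL_{m+1}(\CC)$ be an algebraic group, with $m\ge2$. Let $\Phi$ be a tuple of rational invariants of $n$ points of $\CC^m$ that is regular and separates orbits on a dense open set $W$. Let $X,Y\subset\CC^m$ be irreducible of the same dimension, with $X^n$ and $Y^n$ meeting $W$.

If $n>\dim G$, then $X$ and $Y$ are $G$-equivalent if and only if $\overline{\Phi(X^n)}=\overline{\Phi(Y^n)}$. Moreover, a generic fiber of $\Phi$ on $X^n\cap W$ is the part in $W$ of one orbit of the stabilizer of $X$. If $n\le\dim G$, no invariants of $n$ points classify hypersurfaces.
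\end{thm}

\begin{proof}
Equivalent varieties have equal signatures. Let $k=\dim X$, let $p\in X^n$ be generic, and let $q\in Y^n\cap W$ satisfy $\Phi(q)=\Phi(p)$. Such a $q$ exists if the signatures agree. Then $q=gp$ for some $g\in G$. If $gX\neq Y$, every $p_i$ lies in the proper closed subset $X\cap g^{-1}Y$, which is defined over $\kk(g)$. Hence $nk\le\dim G+n(k-1)$, that is, $n\le\dim G$. This proves the first claim, and $Y=X$ gives the second. The last follows from Lemma~\ref{lem:rado}.
\end{proof}

\begin{example}
The equi-affine group of the plane has dimension $5$. The signature proposed in \cite{DR20} records the signed areas $v(1,2,3)$, $v(1,2,j)$ and $v(1,3,j)$, for $j=4,5,6$. These separate orbits where $v(1,2,3)\ne0$. Indeed, an equi-affine map aligns the first three points, and $v(1,2,j),v(1,3,j)$ are then affine coordinates of the $j$-th point. So this signature classifies all irreducible plane curves other than lines.
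\end{example}

\subsection{Degrees of signatures}

We use the following case of \cite[Prop.~4.4]{F98}. Suppose that quadrics define a generically finite rational map on an $n$-dimensional projective variety $\overline X$, with finitely many base points $P$. Then the degree of the map times the degree of its image is
\[
2^n\deg\overline X-\sum_Pe_P,
\]
where $e_P$ is the Hilbert--Samuel multiplicity of the base ideal at $P$.

\begin{thm}\label{thm:degree}
Let $C$ be a plane curve of degree $d\ge2$ meeting the line at infinity in $d$ distinct points, none of them a circular point. For $n\ge4$,
\[
|\Sym(C)|\cdot\deg\JS_{K_n}(C)=(2^n-4)(d^n-d).
\]
For a generic curve of degree $d\ge3$, the signature $\JS_{K_4}(C)$ has degree $12d(d^3-1)$. Its projections to the coordinates of a triangle with a pendant edge, and of a $4$-cycle, have degrees $8d^2(d^2-1)$ and $4d(d-1)(3d^2+d-1)$, respectively.
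\end{thm}

\begin{proof}
Use the coordinates $u=x+iy$ and $v=x-iy$, so that $D(p_i,p_j)=(u_i-u_j)(v_i-v_j)$. The asymptotic directions of $C$ are $v=\lambda_cu$, with $\lambda_1,\dots,\lambda_d$ distinct and nonzero. The closure of $C^n$ in $\PP^{2n}$ is a complete intersection of degree $d^n$. For a connected graph, $d_\Gamma$ extends to it by the quadrics $z^2$ and $D(p_i,p_j)$, where $z$ is the homogenizing variable.

At a base point, $z=0$ and each edge has $u_i=u_j$ or $v_i=v_j$. By connectedness no $p_i$ is zero. So $v_i=\lambda_{c(i)}u_i$ for a unique coloring $c$ of the vertices, and there are finitely many base points. At each of them, $z$ and the $u_i$, normalized by $u_1=1$, are local coordinates. Along a monochromatic edge, $D$ is a unit times $(u_i-u_j)^2$. Along a bichromatic edge, it is a unit times whichever of $u_i-u_j$ and $v_i-v_j$ vanishes.

Call a base point \emph{pure} if all $u_i$ agree or all $v_i$ agree. A constant coloring gives one pure point, and any other coloring gives two. Suppose that all $u_i$ agree, the other case being symmetric. Let $\kappa$ be the number of components of the spanning subgraph of bichromatic edges. The base ideal is generated by linear forms cutting out a $\kappa$-dimensional space, together with quadrics having no nonzero common zero on that space. Hence $e_P=2^\kappa$.

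For $K_n$ with $n\ge3$, every base point is pure. We have $\kappa=n$ for a constant coloring and $\kappa=1$ otherwise. The degree of the map times that of its image is therefore
\[
2^nd^n-2^nd-4(d^n-d)=(2^n-4)(d^n-d).
\]
For $n\ge4$, the map has degree $|\Sym(C)|$ by Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:tri}(2). This proves the first formula.

Now let $C$ be generic of degree $d\ge3$. A symmetry permutes the $\lambda_c$ by a map $\lambda\mapsto\mu\lambda^{\pm1}$, which forces its linear part to be $\pm1$. Since $C$ is preserved by no nonzero translation or point reflection, $\Sym(C)$ is trivial. This gives the degree of $\JS_{K_4}(C)$, and shows that its projections have the same degrees as the corresponding maps $C^4\to\CC^4$. The triangle map has degree $4(d^3-d)$ by the case $n=3$. A pendant edge multiplies this by $2d$.

For the $4$-cycle, there are $6d(d-1)$ colorings with exactly two bichromatic edges, and these have $\kappa=2$. All other nonconstant colorings have $\kappa=1$. So the pure points contribute
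\[
16d+4(d^4-d)+24d(d-1).
\]
At an impure point, at least two edges have $u_i\neq u_j$ and at least two have $v_i\ne v_j$. Thus there are exactly two of each kind, and all four are bichromatic. If the kinds alternate, then $\lambda_{c(1)}\lambda_{c(3)}=\lambda_{c(2)}\lambda_{c(4)}$, which is impossible for generic slopes.

Otherwise, after one of four rotations of the labels, $u_1=u_2=u_3$ and $v_3=v_4=v_1$. Then $c(1)=c(3)$, and there are $d(d-1)^2$ colorings. Since $v_1-v_3$ is locally a multiple of $u_1-u_3$, the base ideal is $(z^2,u_1-u_2,u_2-u_3,v_3-v_4)$, which has multiplicity $2$. The impure points thus contribute $8d(d-1)^2$. Subtracting both contributions from $16d^4$ leaves $4d(d-1)(3d^2+d-1)$.
\end{proof}

These are the three formulas of \cite[Conj.~4.2]{DR20}. The counts in the proof also recover the values $42$, $24$ and $26$ computed there for a generic conic, after dividing by its four symmetries.

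One part of Problem~\ref{problem} remains open. For $k\ge2$ we have found the smallest size of a classifying graph, but we have not described all classifying graphs, as Theorem~\ref{thm:curves} does for curves.

\end{document}
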